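# A short proof of the Glynn–Infanger central limit theorem for Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glynn and Infanger proved a central limit theorem (CLT) and a law of the iterated logarithm (LIL) for countable Markov chains under two nested drift conditions. We give a short proof at full strength. The CLT follows from one exact identity for characteristic functions and bounded convergence. It needs no maximal inequality and no other central limit theorem. The finite exceptional set in the drift conditions is handled by counting disjoint events.

## 1. The theorem

Let $X=(X_n)_{n\ge0}$ be an irreducible Markov chain with transition matrix $P$ on a finite or countable set $\mathcal X$. The chain may be periodic. Fix **any** state $z$, and put

$$
\tau=\inf\{n\ge1:X_n=z\},\qquad S_n(u)=\sum_{0\le j<n}u(X_j),\qquad Gu(x)=E_xS_\tau(u).
$$

Here $Gu(x)$ is defined when $u\ge0$ or $G|u|(x)<\infty$.

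**Theorem** (Glynn and Infanger [5, Theorems 7 and 8]). *Let $f:\mathcal X\to\mathbb R$ and $w=1+|f|$. Suppose there are a finite set $K$ and functions $v_1,v_2:\mathcal X\to[0,\infty)$ such that $Pv_1$ and $Pv_2$ are finite on $K$, and*

$$
Pv_1\le v_1-w,\qquad Pv_2\le v_2-wv_1\qquad\text{outside }K. \tag{1}
$$

*Then $X$ is positive recurrent, and its stationary law $\pi$ satisfies $\pi|f|<\infty$. With $f_c=f-\pi f$ and $g_z=Gf_c$, the following hold.*

**(a)** $E_z[S_\tau(|f_c|)^2]<\infty$.

**(b)** *The functions $f_cg_z$ and $f_c^2$ are $\pi$-integrable, and*
$$
\sigma^2:=\frac{E_z[S_\tau(f_c)^2]}{E_z\tau}=2\pi(f_cg_z)-\pi(f_c^2).
$$

**(c)** *For every initial distribution, $S_n(f_c)/\sqrt n\Rightarrow N(0,\sigma^2)$. In particular, $\sigma^2$ does not depend on $z$.*

**(d)** *For every initial distribution, almost surely,*
$$
\limsup_{n\to\infty}\frac{|S_n(f_c)|}{\sqrt{2n\log\log n}}=|\sigma|.
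$$

The statement through (c) is Theorem 7 of [5], its main result. Part (d) is its corollary, Theorem 8. That corollary is printed without the factor 2 under the square root, but independent fair signs show that the factor is needed. All numbering and comparisons refer to the February 2022 text of [5].

## 2. Earlier proofs and what is new

Glynn and Meyn [7] gave a drift criterion for the CLT that makes the solution of Poisson's equation square integrable. Criterion (1) avoids that requirement. Its proof in [5] has two parts.

**Moments.** Proposition 2 of [5] assumes recurrence. It combines the Comparison Theorem of [12] with hitting-time bounds for the finite chain obtained by watching $X$ on $K$. Expanding a square then gives (a) and (b) for $z\in K$. Other states are covered by a solidarity theorem of Chung [3]. Glynn, Lin and Liu [6] have since obtained related bounds for Harris chains by splitting.

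**Limit theorems.** The CLT and LIL are quoted from Chung [3, pp. 99 and 106]. The quoted CLT goes back to Doeblin [4]. Its classical proof:

1. cuts the path into independent excursions;
2. shows that the two incomplete excursions are negligible;
3. replaces the random number of excursions by a deterministic one, using Kolmogorov's maximal inequality;
4. applies the CLT for independent variables.

The other standard route applies the martingale CLT to a solution of Poisson's equation. Brown, Rosenthal and Zhou [2] recently showed that, for stationary irreducible aperiodic chains and integrable $f$, this route is available whenever the CLT holds.

**What is new here is the proof.** It makes two replacements.

| Needed in [5] | Replaced by |
|---|---|
| The Doeblin–Chung CLT, with the four steps above | Identity (5) and bounded convergence |
| Recurrence in advance, the auxiliary chain on $K$, and the solidarity theorem | The count (6), which uses only irreducibility and works for every $z$ |

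I know of no earlier proof of the theorem along these lines, but its ingredients have a history. Identity (5) is a fixed-time form of Wald's fundamental identity [15] for excursion sums. Equation (4) is a variant of the multiplicative Poisson equation [1, 10, 13]. Correcting a complex exponential by a random factor with a constant limit is familiar from martingale CLTs [11].

Three steps are classical and are written out for completeness: the telescoping sum in Step 2, the square expansion in Step 3 (also used in [5]), and the reduction of (d) to independent variables.

**Facts used without proof.** Write $L_n=S_n(1_{\{z\}})$ for the number of visits to $z$ before time $n$. We use the following basic facts [14, §§1.5, 1.7, 1.10]. If $X$ is irreducible and $E_z\tau<\infty$, then $X$ is positive recurrent, $\tau<\infty$ almost surely from every state, and the stationary law $\pi$ is strictly positive. Moreover,

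$$
\pi u=\frac{Gu(z)}{E_z\tau}\qquad(u\ge0\text{ or }\pi|u|<\infty), \tag{2}
$$

$$
\frac{L_n}{n}\to\pi(z)=\frac1{E_z\tau}\qquad P_x\text{-a.s. for every }x. \tag{3}
$$

We also use Lévy's continuity theorem and the expansion $Ee^{i\theta Y}=1-\tfrac12\theta^2EY^2+o(\theta^2)$ for centred square-integrable $Y$. Part (d) alone uses the Hartman–Wintner theorem, stated in Section 5.

## 3. The identity

Let $X$ be positive recurrent and let $u:\mathcal X\to\mathbb R$ be arbitrary. Write $S_n=S_n(u)$ and

$$
\varphi(\theta)=E_ze^{i\theta S_\tau}\qquad(\theta\in\mathbb R).
$$

**Lemma.** *Let $n\to\infty$, possibly along a subsequence. If $\theta_n\to0$ and $n(1-\varphi(\theta_n))\to a\in\mathbb C$, then for every $x$,*
$$
E_xe^{i\theta_nS_n}\to e^{-a\pi(z)}.
$$

*Proof.* Let $T=\inf\{n\ge0:X_n=z\}$ and $h_\theta(x)=E_xe^{i\theta S_T}$. Conditioning on the first step gives

$$
E_xe^{i\theta S_\tau}=e^{i\theta u(x)}Ph_\theta(x).
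$$

If $x\ne z$, then $\tau=T$, so the left side is $h_\theta(x)$. If $x=z$, the left side is $\varphi(\theta)$, and $h_\theta(z)=1$. Hence, whenever $\varphi(\theta)\ne0$, and in particular for small $\theta$,

$$
h_\theta(x)=e^{i\theta u(x)}\,\varphi(\theta)^{-1_{\{z\}}(x)}\,Ph_\theta(x)\qquad(x\in\mathcal X). \tag{4}
$$

All factors are bounded. Iterating $n$ times gives

$$
\boxed{\,h_\theta(x)=E_x\!\left[e^{i\theta S_n}\,\varphi(\theta)^{-L_n}\,h_\theta(X_n)\right].} \tag{5}
$$

Take $\theta=\theta_n$ and consider the last two factors.

Since $n\log\varphi(\theta_n)\to-a$ for the principal logarithm, and $0\le L_n\le n$, (3) gives

$$
\varphi(\theta_n)^{-L_n}=\exp\Big(-\frac{L_n}{n}\,n\log\varphi(\theta_n)\Big)\to e^{a\pi(z)}
$$

almost surely and boundedly.

Since $T<\infty$ almost surely, $h_{\theta_n}\to1$ pointwise, with $|h_{\theta_n}|\le1$. Stationarity gives $\pi(x)P^n(x,y)\le\pi(y)$. So, by bounded convergence,

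$$
E_x|h_{\theta_n}(X_n)-1|\le\frac{\pi|h_{\theta_n}-1|}{\pi(x)}\to0.
$$

The product of the two factors therefore tends to the constant $e^{a\pi(z)}$ in $L^1(P_x)$. The factor $e^{i\theta_nS_n}$ has modulus one, and the left side of (5) tends to $1$. Thus $e^{a\pi(z)}E_xe^{i\theta_nS_n}\to1$. ∎

*Remark.* The spectral method [10, 13] solves $e^{i\theta u}Ph=\lambda h$, with one factor $\lambda$ per time step. It does so by perturbation theory, under assumptions such as geometric ergodicity. Equation (4) instead has one factor $\varphi$ per visit to $z$, so it has an explicit solution for every recurrent chain. The exponent $L_n$ is then random, but we need only its law of large numbers.

## 4. Proof of the main theorem

We now assume only irreducibility and the hypotheses of the Theorem.

**Step 1: $G1_K$ is bounded.** Fix a state $y$. By irreducibility there is an $m\ge1$ with $p=P_y(\tau=m)>0$. The events $\{X_n=y,\ \tau=n+m\}$, $n\ge0$, are disjoint. By the Markov property at time $n$, for every $x$,

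$$
1\ge\sum_{n\ge0}P_x(X_n=y,\ \tau=n+m)=p\sum_{n\ge0}P_x(X_n=y,\ \tau>n)=p\,G1_{\{y\}}(x). \tag{6}
$$

So $G1_{\{y\}}$ is bounded. Now sum over the finitely many $y\in K$.

**Step 2: sum the drift inequalities.** Let $(u,v)$ be either $(w,v_1)$ or $(wv_1,v_2)$. Since $K$ is finite, there is a constant $b\ge0$ such that $u+Pv\le v+b1_K$ everywhere, for both pairs. Evaluate this at $X_n$ and integrate over $\{\tau>n\}$. With $r_n=E_x[v(X_n);\tau>n]$, and using $v\ge0$, we get

$$
E_x[u(X_n);\tau>n]+r_{n+1}\le r_n+b\,P_x(X_n\in K,\ \tau>n).
$$

As $r_0=v(x)$, every $r_n$ is finite. Summing over $n$ gives $Gu\le v+b\,G1_K$. By Step 1, there is therefore a constant $c$ with

$$
Gw\le v_1+c,\qquad G(wv_1)\le v_2+c.
$$

The first bound gives $E_z\tau+G|f|(z)<\infty$. So $X$ is positive recurrent, and $\pi|f|<\infty$ by (2). The two bounds together give

$$
G(w\,Gw)\le G(wv_1)+c\,Gw<\infty. \tag{7}
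$$

**Step 3: parts (a) and (b).** For any function $u$,

$$
S_\tau(u)^2+S_\tau(u^2)=2\sum_{j<\tau}u(X_j)\sum_{j\le k<\tau}u(X_k).
$$

Suppose first that $u\ge0$. On $\{\tau>j\}$, the inner sum has conditional mean $Gu(X_j)$ given $X_0,\dots,X_j$. Hence

$$
E_z[S_\tau(u)^2]+G(u^2)(z)=2\,G(u\,Gu)(z). \tag{8}
$$

For $u=w$, every term is finite by (7). By Fubini's theorem, (8) then holds, with every term absolutely convergent, whenever $|u|$ is at most a constant multiple of $w$. This applies to $|f_c|$ and to $f_c$.

Taking $u=|f_c|$ gives (a). Taking $u=f_c$, dividing by $E_z\tau$ and using (2) gives (b).

**Step 4: part (c).** Under $P_z$, the variable $S_\tau(f_c)$ has mean $0$ by (2), and finite variance $\sigma^2/\pi(z)$ by (a) and (b). So its characteristic function satisfies

$$
n\big(1-\varphi(t/\sqrt n)\big)\to\frac{t^2\sigma^2}{2\,\pi(z)}\qquad(t\in\mathbb R).
$$

The Lemma gives $E_xe^{itS_n(f_c)/\sqrt n}\to e^{-t^2\sigma^2/2}$ for every $x$. By bounded convergence, the same limit holds under any initial distribution. Lévy's continuity theorem gives (c), including the case $\sigma=0$. ∎

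## 5. The law of the iterated logarithm

The Hartman–Wintner theorem [9] states that if $U_k$ is the $k$th partial sum of i.i.d. centred variables with variance $s^2<\infty$, then almost surely

$$
\limsup_{k\to\infty}\frac{|U_k|}{\sqrt{2k\log\log k}}=|s|.
$$

*Proof of (d).* Write $S_n=S_n(f_c)$. Let $T_0<T_1<\cdots$ be the times $n\ge0$ at which $X_n=z$. For $k\ge1$, put

$$
U_k=S_{T_k}-S_{T_0},\qquad A_k=\sum_{T_{k-1}\le j<T_k}|f_c(X_j)|.
$$

By the strong Markov property, $U_k$ is the $k$th partial sum of i.i.d. centred variables with variance $s^2=\sigma^2/\pi(z)$. The $A_k$ are also i.i.d., and $EA_1^2<\infty$ by (a). Hence $\sum_k\Pr(A_k^2>\varepsilon k)<\infty$ for every $\varepsilon>0$. By the Borel–Cantelli lemma, $A_k=o(\sqrt k)$ almost surely.

For $n>T_0$ we have $T_{L_n-1}<n\le T_{L_n}$, so

$$
|S_n-U_{L_n}|\le|S_{T_0}|+A_{L_n}=o(\sqrt n)\qquad\text{a.s.}
$$

The sequence $L_n$ is nondecreasing, takes every positive integer value, and satisfies $L_n/n\to\pi(z)$. Therefore, almost surely,

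$$
\limsup_{n\to\infty}\frac{|S_n|}{\sqrt{2n\log\log n}}
=\sqrt{\pi(z)}\,\limsup_{k\to\infty}\frac{|U_k|}{\sqrt{2k\log\log k}}=|\sigma|.\qquad∎
$$

## 6. A by-product: the converse

This section is not needed for the Theorem. Step 4 used only positive recurrence and the fact that the excursion sum is centred and square integrable. It therefore proves the Doeblin–Chung CLT in full. The Lemma also gives a short proof that this moment condition is necessary, a result of Glynn and Whitt [8]. For general state spaces, see [2].

**Proposition.** *Let $X$ be irreducible and positive recurrent, and let $u:\mathcal X\to\mathbb R$. If $(S_n(u)/\sqrt n)_{n\ge1}$ is tight under some $P_x$, then $Y=S_\tau(u)$ satisfies $E_zY^2<\infty$ and $E_zY=0$.*

*Proof.* We claim that $1-\varphi(\theta)=O(\theta^2)$ as $\theta\to0$. If not, choose nonzero $\theta_k\to0$ such that $\delta_k=|1-\varphi(\theta_k)|$ satisfies $\delta_k/\theta_k^2\to\infty$. Put $n_k=\lfloor1/\delta_k\rfloor$. Then $n_k\to\infty$ and $n_k\theta_k^2\to0$. By tightness, $\theta_kS_{n_k}(u)\to0$ in $P_x$-probability.

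Along a subsequence, $n_k(1-\varphi(\theta_k))\to a$ with $|a|=1$. The Lemma then gives $e^{-a\pi(z)}=1$. This is impossible, since $e^\zeta\ne1$ when $0<|\zeta|\le1$. The claim follows.

By Fatou's lemma,
$$
E_zY^2\le\liminf_{\theta\to0}\frac{2E_z(1-\cos\theta Y)}{\theta^2}<\infty.
$$
Finally, the claim gives $iE_zY=\varphi'(0)=0$. ∎
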